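\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mb}{\partial_*}
\newcommand{\ms}{\partial_{x_0}}
\newcommand{\mc}{\mathcal}

\title[Sigma-compactness of Morse boundaries]{A short proof of sigma-compactness of Morse boundaries in Morse local-to-global groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Spriano and Zbinden used regular languages to prove that Morse local-to-global groups have strongly $\sigma$-compact Morse boundary. We derive this from the definitions in half a page, by truncating Morse gauges. The proof needs no group action. We also give short proofs of their converse, for all finitely generated groups as in work of Abbott and Zbinden, and of their vanishing theorem for stationary measures, from which we remove two hypotheses.
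\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb X$ of a proper geodesic space, defined by Cordes \cite{Cor17} following Charney and Sultan \cite{CS15}, collects the rays that satisfy the conclusion of the Morse lemma. It is a direct limit of compact strata, one for each of the uncountably many Morse gauges. It is called \emph{strongly $\sigma$-compact} when countably many strata suffice to form this limit. The main theorem of He, Spriano and Zbinden \cite[Theorem~A]{HSZ24} obtains this from the \emph{Morse local-to-global} (MLTG) property of Russell, Spriano and Tran \cite{RST22}, in the case of groups. The purpose of this paper is to give a simpler proof, which also applies to spaces.

\begin{thmintro}\label{thm:A}
Every proper geodesic space with the MLTG property has strongly $\sigma$-compact Morse boundary. In particular, so does every finitely generated MLTG group.
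\end{thmintro}

The proof in \cite{HSZ24} rests on a theorem of Cordes, Russell, Spriano and Zalloum \cite[Theorem~3.2]{CRSZ22}, who analyse Morse cone types to construct finite state automata accepting the locally Morse geodesic words. One then counts the automata. The recent treatment of Abbott and Zbinden \cite{AZ26} obtains this implication by the same route.

We keep from \cite{HSZ24} the idea of counting finite objects, but we count initial segments of Morse gauges. The observation is that a geodesic of length at most $L$ satisfies the Morse condition for $Q$--quasi-geodesics automatically once $Q>L$, with the bound $3Q^3$. Being Morse at scale $L$ can therefore be certified by $L$ integers. The resulting proof, in Section~\ref{sec:main}, uses no languages, automata or cone types, and no geometric lemma about Morse geodesics.

The later sections, which are not needed for Theorem~\ref{thm:A}, treat the other two results of \cite{HSZ24}. The first is the converse. It was proved for $C'(1/9)$ groups in \cite[Theorem~C]{HSZ24} and for all finitely generated groups in \cite[Theorem~1.1]{AZ26}; see also \cite{DSZ25}.

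\begin{thmintro}\label{thm:B}
For a finitely generated group $G$, the MLTG property, $\sigma$-compactness of $\mb G$ and strong $\sigma$-compactness of $\mb G$ are equivalent.
\end{thmintro}

The proofs in \cite{HSZ24,AZ26} pass through two intermediate properties: the IPSC condition, which originates in \cite{Zbi23}, and an MLTG property for geodesics. Our proof uses neither. We show that a single sublinear function eventually bounds the detours around every uniform family of Morse quasi-geodesics, and conclude by one induction on length. We borrow three ideas from earlier work: measuring Morseness by a sublinear function \cite{ACGH17,Zbi23,AZ26}, stringing Morse segments into a Morse ray \cite{AZ26}, and improving a rough global bound by local information \cite{DSZ25,AZ26}.

\subsection{Stationary measures}
Let $G$ act geometrically on a proper geodesic space $X$ with basepoint $x_0$, and let $\mc M$ be the set of Morse geodesic rays starting in $Gx_0$. Following \cite{HSZ24}, a \emph{geodesic boundary} is a metrizable space $Z$, on which $G$ acts by homeomorphisms, with an equivariant map $\rho\colon\mc M\to Z$ such that
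\begin{itemize}
\item rays with the same image are at finite Hausdorff distance, and
\item for each gauge $M$, the set $\mc M_M$ of $M$--Morse rays from $x_0$ has compact image.
\end{itemize}

\begin{thmintro}\label{thm:C}
Let $G$ be finitely generated and not hyperbolic, and let $\mu$ be a probability measure whose support generates $G$ as a semigroup. Then $\rho(\mc M)$ is a null set for every $\mu$--stationary Borel probability measure on a geodesic boundary of $G$.
\end{thmintro}

In \cite[Theorem~E]{HSZ24} it is assumed in addition that $G$ is MLTG and acts geometrically on a space with a strongly contracting ray. Earlier results on Martin boundaries appear in \cite{CDG20}. We are not aware of a previous proof without such hypotheses. The contracting ray serves in \cite{HSZ24} to construct many disjoint translates of a stratum. We avoid this construction by choosing a compact set that carries more than half of the measure of $\rho(\mc M)$.

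\subsection{A further question}
Our proof of Theorem~\ref{thm:B} uses that Cayley graphs are locally finite. The following has a positive answer for spaces with the weak MLTG property \cite{DSZ25}.

\begin{ques}
Let $X$ be a geodesic space, not necessarily proper, with cobounded isometry group. If countably many gauges account for all Morse rays of $X$, must $X$ be MLTG?
\end{ques}

\section{Preliminaries}

\textbf{Notation and conventions.} Throughout, $X$ is a proper geodesic space with basepoint $x_0$. Paths are continuous and neighbourhoods are closed. We write $p[s,t]$ for a subpath of $p$ and for its image, and $[x,y]$ for a geodesic from $x$ to $y$. Rays at finite Hausdorff distance are \emph{asymptotic}. Notions for a finitely generated group refer to a Cayley graph.

\subsection{Morse boundaries}
For $Q\geq1$, a \emph{$Q$--quasi-geodesic} is a path $p$ with
\[
|t-s|/Q-Q\leq d(p(s),p(t))\leq Q|t-s|+Q\qquad\text{for all }s,t.
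\]
A \emph{Morse gauge} is a continuous non-decreasing function $M\colon[1,\infty)\to[0,\infty)$. A quasi-geodesic $p$ is \emph{$M$--Morse} if, for all $Q\ge1$ and $s\leq t$, the $M(Q)$--neighbourhood of $p[s,t]$ contains every $Q$--quasi-geodesic joining $p(s)$ to $p(t)$. This property passes to subpaths. A family is \emph{uniformly Morse} if one gauge works for all its members.

The \emph{stratum} $\ms^MX$ is the space of $M$--Morse geodesic rays from $x_0$, with the compact-open topology, modulo being asymptotic. The strata are compact, and $\mb X$ is their direct limit \cite{Cor17,CSZ24}.

\begin{defn}[\cite{HSZ24}]\label{def:strong}
The boundary $\mb X$ is \emph{strongly $\sigma$-compact} if there are gauges $M_1\leq M_2\leq\cdots$ such that every stratum is contained in some $\ms^{M_n}X$. Equivalently, $\mb X=\varinjlim_n\ms^{M_n}X$.
\end{defn}

\subsection{The Morse local-to-global property}
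A path $p$ has a property \emph{$L$--locally} if all subpaths $p[s,t]$ with $t-s\leq L$ have it.

\begin{defn}[\cite{RST22}]\label{def:mltg}
The space $X$ is \emph{MLTG} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ such that any path which is $L$--locally an $M$--Morse $Q$--quasi-geodesic is an $M'$--Morse $Q'$--quasi-geodesic.
\end{defn}

Any larger scale works as well, so $L$ may be taken to be a positive integer.

\subsection{Standard facts}
The following are used only in Sections~\ref{sec:converse} and~\ref{sec:measure}. For the first three, see \cite[Section~2]{Cor17} and \cite[Section~2]{CCM19}. The last is \cite[Lemma~4.1]{CD19}. In each, $D$ and $M'$ depend only on $M$ and $Q$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:close} Let $p,q$ be $Q$--quasi-geodesic segments whose corresponding endpoints are at distance at most $Q$. If $p$ is $M$--Morse, then $q$ is $M'$--Morse and is at Hausdorff distance at most $D$ from $p$.
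\item\label{F:tri} If two sides of a geodesic triangle are $M$--Morse, then the triangle is $D$--slim and its third side is $M'$--Morse. The second conclusion also holds if the two sides are asymptotic rays.
\item\label{F:ray} A Morse quasi-geodesic ray is asymptotic to a Morse geodesic ray from $x_0$. If two geodesic rays from $x_0$ are asymptotic and one is $M$--Morse, then the other is $M'$--Morse.
\item\label{F:cpt} Every compact subset of $\mb X$ lies in a stratum.
\end{enumerate}

Together, \ref{F:close} and \ref{F:tri} give the following.

\begin{enumerate}[label=(F\arabic*),start=5]
\item\label{F:hyp} If $G$ acts geometrically on $X$ and the geodesics $[x_0,gx_0]$, $g\in G$, are uniformly Morse, then $G$ is hyperbolic.
\end{enumerate}

\section{From Morse local-to-global to sigma-compactness}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a finite sequence $a=(a_1,\dots,a_L)$ of non-negative integers, let $\Gamma(a)$ be the set of geodesics $\gamma$ with the following property: for $k=1,\dots,L$ and all $s\le t$, every $k$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies in the $a_k$--neighbourhood of $\gamma[s,t]$.

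Only countably many of the sets $\Gamma(a)$ exist. Choose a gauge for each one that is uniformly Morse, and list the chosen gauges as $N_1,N_2,\dots$. We show that, for every gauge $M$, some uniformly Morse $\Gamma(a)$ contains all $M$--Morse geodesics. The gauges $M_n=\max\{N_1,\dots,N_n\}$ then satisfy Definition~\ref{def:strong}.

Apply the MLTG property, with quasi-geodesic constant $1$, to the gauge
\[
M^+(Q)=M(Q+1)+3Q^3.
\]
This gives an integer scale $L\geq1$ and a gauge $M'$. Put $a=(\lceil M(1)\rceil,\dots,\lceil M(L)\rceil)$, so that $\Gamma(a)$ contains all $M$--Morse geodesics.

Let $\gamma\in\Gamma(a)$, and let $\lambda\colon[0,T]\to X$ be a $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$, where $0\leq t-s\leq L$.
\begin{itemize}
\item If $Q\leq L$, then $\lambda$ is a $k$--quasi-geodesic for $k=\lceil Q\rceil\leq L$. So it stays within $a_k\leq M(Q+1)+1\leq M^+(Q)$ of $\gamma[s,t]$.
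\item If $Q>L$, then $T/Q-Q\leq t-s<Q$, so $T\leq2Q^2$. Hence $\lambda$ stays within $QT+Q\leq3Q^3\leq M^+(Q)$ of $\gamma(s)$.
\end{itemize}
Thus every $\gamma\in\Gamma(a)$ is $L$--locally $M^+$--Morse, and therefore $M'$--Morse.
\end{proof}

\begin{rem}
In a Cayley graph one can instead count finite sets of words, which is closer to \cite{HSZ24}. Given $M$, take $L$ and $M'$ from Definition~\ref{def:mltg} with $Q=1$. Let $F$ be the finite set of labels of $M$--Morse geodesic edge paths of length $L+1$. Consider the geodesic rays from the identity all of whose subwords of that length lie in $F$. They include all $M$--Morse rays from the identity, and they are all $M'$--Morse. Since there are countably many finite sets of words, the theorem follows for groups. Here too, no language needs to be regular.
\end{rem}

\section{From sigma-compactness to Morse local-to-global}\label{sec:converse}

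In this section $X$ is a Cayley graph of a finitely generated group $G$, and $x_0=1$. We first express the Morse property through a function whose value at $\ell$ only involves points at distance at most $\ell$. We then use $\sigma$-compactness to bound this function for large $\ell$. For small $\ell$, the local hypothesis will bound it.

\subsection{The detour function}
We call $f\colon[0,\infty)\to[0,\infty)$ \emph{sublinear} if it is non-decreasing and $f(\ell)/\ell\to0$ as $\ell\to\infty$.

\begin{defn}
The \emph{detour function} of a path $p$ is $\kappa_p(\ell)=\sup d(z,P)$. The supremum is over all $s\leq t$, all $z\in p[s,t]$ and all paths $P$ of length at most $\ell$ from $p(s)$ to $p(t)$.
\end{defn}

The next two lemmas are a variant of the characterizations of Morse quasi-geodesics in \cite{DMS10,ACGH17}.

\begin{lem}\label{lem:sublinear}
For all $M$ and $Q$ there is a sublinear $\kappa$ with $\kappa_p\leq\kappa$ for every $M$--Morse $Q$--quasi-geodesic $p$.
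\end{lem}

\begin{proof}
Let $s,t,z,P$ be as in the definition, and let $B$ be the open ball of radius $r=d(z,P)$ about $z$. Fix an integer $K\geq Q$. Stretching the part of $X$ inside $B$ by the factor $K$ gives a locally finite metric graph, whose metric satisfies $d\leq d'\leq Kd$. A $d'$--geodesic $\lambda$ from $p(s)$ to $p(t)$ is a $K$--quasi-geodesic of $X$. By \ref{F:close}, $d(z,\lambda)\leq D_K$, where $D_K$ depends only on $M$ and $K$.

Since $P$ avoids $B$, the $d'$--length of $\lambda$ is at most $\ell$. So the part of $\lambda$ inside $B$ has $d$--length at most $\ell/K$. As $\lambda$ starts outside $B$, we get $d(z,\lambda)\geq r-\ell/K$. Hence we can take $\kappa(\ell)=\inf_K(\ell/K+D_K)$.
\end{proof}

\begin{lem}\label{lem:morse}
For every sublinear $\kappa$ and every $Q$ there are $M'$ and $Q'$ with the following property. If $p$ is $Q'$--locally a $Q$--quasi-geodesic and $\kappa_p\leq\kappa$, then $p$ is an $M'$--Morse $Q'$--quasi-geodesic.
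\end{lem}

\begin{proof}
We follow the usual proof of the Morse lemma \cite[III.H.1.7]{BH99}. Let $k\ge1$ be an integer and $\lambda$ a $k$--quasi-geodesic from $p(s)$ to $p(t)$. Let $z\in p[s,t]$ maximize $D=d(z,\lambda)$. Follow $p[s,t]$ backwards from $z$ to the first point $x$ at distance $2D$ from $z$, and let $x'\in\lambda$ be closest to $x$. If there is no such $x$, put $x=x'=p(s)$. Define $y,y'$ in the same way going forwards. The geodesics $[x,x']$ and $[y',y]$ have length at most $D$ and distance at least $D$ from $z$. Also $d(x',y')\leq6D$.

The part of $\lambda$ between $x'$ and $y'$ has domain of length at most $k(6D+k)$. Cut it into at most $k(6D+k)+1$ pieces with domains of length at most $1$. Replace each piece by a geodesic, which has length at most $2k$ and stays within $k$ of $\lambda$. Adding $[x,x']$ and $[y',y]$ gives a path from $x$ to $y$ which shows that
\[
D-k\leq\kappa(14k^2D+4k^3).
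\]
By sublinearity, $D\leq D_k$ for a constant $D_k$ depending only on $\kappa$ and $k$.

Now split $\lambda$ at any parameter $v$. The $D_k$--neighbourhoods of the two parts cover the connected set $p[s,t]$, and both meet it. So some point of $p[s,t]$ is within $D_k$ of both $\lambda(v_1)$ and $\lambda(v_2)$, where $v_1\leq v\leq v_2$. Then $v_2-v_1\leq k(2D_k+k)$, and
\[
d(\lambda(v),p[s,t])\leq D_k+k^2(2D_k+k)+k.
\]
Choose a gauge $M'$ whose value at each $R\geq 1$ is at least this bound for $k=\lceil R\rceil$.

Finally, taking $\lambda$ to be a geodesic gives, for $s\leq u\leq t$,
\[
d(p(s),p(t))\geq d(p(s),p(u))+d(p(u),p(t))-2D_1.
\]
Put $Q'=Q(2D_1+Q+1)\geq2Q$. For $u=s+Q'$ the first term on the right is at least $2D_1+1$. By induction, $d(p(s),p(t))\geq\lfloor(t-s)/Q'\rfloor$. Cutting $[s,t]$ into intervals of length at most $1$ gives $d(p(s),p(t))\leq2Q\lceil t-s\rceil$. So $p$ is a $Q'$--quasi-geodesic.
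\end{proof}

\subsection{Construction of a Morse ray}
The following is a weak form of \cite[Lemma~1.4]{AZ26}. We allow passing to a subsequence, which keeps the proof short.

\begin{lem}\label{lem:glue}
Suppose that $G$ is not hyperbolic. Let $(\gamma_j)$ be uniformly Morse geodesics between vertices, with lengths tending to infinity. Then some Morse quasi-geodesic ray contains translates of infinitely many of the $\gamma_j$.
\end{lem}

\begin{proof}
Translate $\gamma_j$ to run from $1$ to some $g_j$. Let $\beta_j$ be the reverse of $g_j^{-1}\gamma_j$, which also starts at $1$. After passing to a subsequence, $\gamma_j$ and $\beta_j$ converge to rays $\alpha$ and $\beta$, in the sense that their initial segments of each length stabilize. In particular, $\alpha$ is Morse. Some translate $h\alpha$ is not asymptotic to $\beta$. Otherwise all translates of $\alpha$ would be asymptotic, and $G$ would be hyperbolic by \ref{F:tri} and \ref{F:hyp}. Call the path $\gamma_j\ast g_j[1,h]$ the \emph{$j$-th block}.

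\emph{Two blocks.} Let $x\in\beta_i$ and $y\in h\gamma_j$. Apply \ref{F:tri} to the triangles $(1,h,y)$ and $(x,1,y)$. We get $\delta$, independent of $i,j,x,y$, such that the part of $\beta_i$ from $1$ to $x$ lies within $\delta$ of $[x,y]\cup h\gamma_j$. Choose $T$ with $d(\beta(T),h\alpha)>\delta$. After discarding finitely many indices, we have $\beta_i(T)=\beta(T)$ and $d(\beta(T),h\gamma_j)>\delta$ for all $i,j$. So either $d(1,x)<T$, or $[x,y]$ passes within $\delta$ of $\beta(T)$. In both cases
\[
d(x,y)\geq d(x,1)+d(1,y)-2(T+\delta).
\]
Consequently, along any block followed by a translate of another, arc length exceeds distance by at most a uniform constant $c$. These two-block paths are uniformly Morse by \ref{F:tri} and \ref{F:close}. By Lemma~\ref{lem:sublinear}, one sublinear $\kappa$ bounds all their detour functions.

\emph{All blocks.} Concatenate translates of the blocks to form a ray $p$, parametrized by arc length, whose $j$-th block is $p[t_j,t_{j+1}]$, with $t_1=0$. By passing to a subsequence we arrange that $t_{j+1}-t_j\geq t_j^2$.

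Given $s\leq t$, let $j\geq1$ be least with $t\leq t_{j+2}$, and put $s'=\max\{s,t_j\}$. Then $p[s',t]$ lies in two consecutive blocks. Moreover $s'-s\leq\sqrt{t-s}$, because if $s'\neq s$ then $s'-s\leq t_j$ and $t-s\geq t_{j+1}-t_j$. Therefore
\[
d(p(s),p(t))\geq(t-s)-2\sqrt{t-s}-c\geq(t-s)/2-c-2,
\]
and $p$ is a quasi-geodesic. If a path of length at most $\ell$ joins $p(s)$ to $p(t)$, this also gives $s'-s\leq e(\ell):=\sqrt{2(\ell+c+2)}$. Extending that path along $p[s,s']$ shows that
\[
\kappa_p(\ell)\leq\kappa(\ell+e(\ell))+e(\ell).
\]
The right side is sublinear, so $p$ is Morse by Lemma~\ref{lem:morse}.
\end{proof}

\begin{prop}\label{prop:theta}
Suppose that $G$ is not hyperbolic and $\mb G$ is $\sigma$-compact. Then there is a sublinear $\theta$ with the following property. For all $M$ and $Q$ there is $\ell_0$ such that $\kappa_p(\ell)\leq\theta(\ell)$ for all $\ell\geq\ell_0$ and all $M$--Morse $Q$--quasi-geodesic segments $p$.
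\end{prop}

\begin{proof}
By \ref{F:cpt}, \ref{F:ray} and Lemma~\ref{lem:sublinear}, there are sublinear functions $\kappa_1,\kappa_2,\dots$ such that each Morse geodesic ray from $1$ has detour function bounded by one of them. List the functions $\ell\mapsto\kappa_n(\ell+C)+C$, for $n,C\in\N$, as $f_1,f_2,\dots$. Put
\[
\theta(\ell)=\sup_m\min\{f_m(\ell),\ell/m\}.
\]
For every $m$ we have $\theta(\ell)\leq\max\{f_1(\ell),\dots,f_m(\ell),\ell/m\}$, so $\theta$ is sublinear. For every $m$ we also have $\theta(\ell)\geq f_m(\ell)$ once $\ell$ is large. In particular, $\theta$ tends to infinity.

Suppose there are $M$--Morse $Q$--quasi-geodesic segments $p_j$ and $\ell_j\to\infty$ with $\kappa_{p_j}(\ell_j)>\theta(\ell_j)$. Then the diameters of the $p_j$ tend to infinity. By \ref{F:close}, the $p_j$ are uniformly close to uniformly Morse geodesics between vertices. Apply Lemma~\ref{lem:glue} and \ref{F:ray}. After translating and passing to a subsequence, all $p_j$ lie in the $R$--neighbourhood of one Morse geodesic ray $\xi$ from $1$, for some $R$. Say $\kappa_\xi\leq\kappa_n$.

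A path from $p_j(s)$ to $p_j(t)$ extends, by two geodesics of length at most $R$, to a path between two points of $\xi$. By \ref{F:close}, $p_j[s,t]$ lies within a uniform distance $D$ of the segment of $\xi$ between these points. Hence
\[
\kappa_{p_j}(\ell_j)\leq\kappa_n(\ell_j+2R)+R+D.
\]
For large $j$ the right side is at most $\theta(\ell_j)$, a contradiction.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Strong $\sigma$-compactness implies $\sigma$-compactness. By Theorem~\ref{thm:A}, it remains to show that $G$ is MLTG if $\mb G$ is $\sigma$-compact. Hyperbolic groups are MLTG, by the Morse lemma and Gromov's local-to-global principle for quasi-geodesics (see \cite{RST22}). So assume that $G$ is not hyperbolic, and take $\theta$ from Proposition~\ref{prop:theta}.

Fix $M$ and $Q$. By Lemma~\ref{lem:sublinear}, there is a sublinear $\kappa\geq\theta$ bounding the detour functions of all $M$--Morse $Q$--quasi-geodesics. Apply Lemma~\ref{lem:morse} to $Q$ and
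\[
\kappa^+(\ell)=\kappa(\ell+2Q)+2Q
\]
to get $M'$ and $Q'$. Apply Proposition~\ref{prop:theta} to $M'$ and $Q'$ to get $\ell_0$. Put $L=Q'(\ell_0+Q')$.

Let $p$ be $L$--locally an $M$--Morse $Q$--quasi-geodesic. We show by induction on $n$ that $\kappa_q\leq\kappa$ for every subpath $q$ whose domain has length at most $n$. This gives $\kappa_p\leq\kappa\le\kappa^+$, so that $p$ is an $M'$--Morse $Q'$--quasi-geodesic, as required.

The case $n=0$ is trivial. Let $q$ have domain of length at most $n+1$. Then $q$ consists of a subpath covered by the inductive hypothesis, followed by one of diameter at most $2Q$. A path ending on the second part extends, by a geodesic of length at most $2Q$, to the end of the first. So $\kappa_q\leq\kappa^+$, and $q$ is an $M'$--Morse $Q'$--quasi-geodesic. There are now two cases.
\begin{itemize}
\item If $\ell\geq\ell_0$, then $\kappa_q(\ell)\leq\theta(\ell)\leq\kappa(\ell)$.
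\item If $\ell<\ell_0$, then a path of length at most $\ell$ can join $q(s)$ to $q(t)$ only if $|t-s|\leq L$. In that case $q[s,t]$ is an $M$--Morse $Q$--quasi-geodesic. Hence $\kappa_q(\ell)\leq\kappa(\ell)$.
\end{itemize}
This completes the induction.
\end{proof}

\section{Stationary measures}\label{sec:measure}

Let $G$ act geometrically on $X$, and let $\rho\colon\mc M\to Z$ be a geodesic boundary. A Borel probability measure $\nu$ on $Z$ is \emph{$\mu$--stationary} if $\nu(A)=\sum_g\mu(g)\nu(g^{-1}A)$ for all Borel sets $A$. We write $\nu^*$ for the associated outer measure.

Call a set of the form $F\rho(\mc M_M)$, with $F\subset G$ finite and $M$ a gauge, a \emph{Morse compactum}. These sets are compact and their union is $\rho(\mc M)$.

\begin{lem}\label{lem:inner}
If $\nu^*(\rho(\mc M))>\tau$, then $\nu(Y)\geq\tau$ for some Morse compactum $Y$.
\end{lem}

For MLTG groups this is immediate from Section~\ref{sec:main}, which exhibits $\rho(\mc M)$ as an increasing union of countably many Morse compacta. For general groups we adapt the proof of Choquet's capacitability theorem \cite[Section~30]{Kec95}.

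\begin{proof}
For $a\in\N^\N$, let $M_a$ be the gauge equal to $\max\{a_1,\dots,a_k\}$ at each integer $k$ and affine in between. Let $F_a$ be the ball of radius $a_1$ about the identity in $G$, and put $Y_a=F_a\rho(\mc M_{M_a})$. The sets $Y_a$ cover $\rho(\mc M)$, and $Y_a\subset Y_b$ if $a\leq b$ coordinatewise. Outer measure is continuous along increasing unions, so we can choose $m_1,m_2,\dots$ inductively such that each set
\[
E_k=\bigcup\{Y_a: a_i\leq m_i\text{ for all }i\leq k\}
\]
has $\nu^*(E_k)>\tau$. The closed set $K=\bigcap_k\overline{E_k}$ then has $\nu(K)\geq\tau$.

If $S_k\subset E_k$ are finite sets, then $\bigcup_kS_k$ lies in a single $Y_b$. Indeed, for each $k$ and each point of $S_k$, choose an index $a$ witnessing membership in $E_k$. In coordinate $i$, all but finitely many of these indices are at most $m_i$. So they have a coordinatewise upper bound $b$.

Given a sequence $z_k\in K$, choose $z_k'\in E_k$ within $1/k$ of $z_k$, in a fixed metric on $Z$. The $z_k'$ lie in a compact set $Y_b$, so $(z_k)$ has a convergent subsequence. Thus $K$ is compact. We can therefore choose finite sets $S_k\subset E_k$ whose $1/k$--neighbourhoods contain $K$. Then $K\subset\overline{\bigcup_kS_k}\subset Y_b$ for some $b$.
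\end{proof}

The proof below uses a translate of almost maximal measure, a device taken from \cite[Lemma~4.5]{MT18}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\nu$ is $\mu$--stationary and $c=\nu^*(\rho(\mc M))>0$. We show that $G$ is hyperbolic. By Lemma~\ref{lem:inner}, there is a Morse compactum $Y=F\rho(\mc M_M)$ with $\nu(Y)>c/2$.

If $\nu(fY)>c/2$, then $fY$ meets $Y$, since both lie in $\rho(\mc M)$. So there are asymptotic $M$--Morse rays starting in $Fx_0$ and in $fFx_0$. By \ref{F:tri} and \ref{F:close}, there is a gauge $N$ such that, for all $f\in G$,
\begin{equation}\label{eq:half}
\nu(fY)>c/2\quad\Longrightarrow\quad[x_0,fx_0]\text{ is $N$--Morse}.
\end{equation}

Let $s=\sup_f\nu(fY)>c/2$, and fix $g\in G$. Some convolution power of $\mu$ gives $g$ a mass $m>0$. Since $\nu$ is stationary for that power, every $f\in G$ satisfies
\[
\nu(fY)\leq m\,\nu(g^{-1}fY)+(1-m)s.
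\]
Choose $f$ with $\nu(fY)>mc/2+(1-m)s$. Then both $\nu(fY)$ and $\nu(g^{-1}fY)$ exceed $c/2$. By \eqref{eq:half}, both $x_0$ and $gx_0$ are joined to $fx_0$ by $N$--Morse geodesics. By \ref{F:tri}, $[x_0,gx_0]$ is Morse with a gauge independent of $g$. Hence $G$ is hyperbolic by \ref{F:hyp}.
\end{proof}

\begin{rem}
As in the proof in \cite{HSZ24}, the rays considered are those issuing from the basepoint, here together with their translates. This accounts for the images of all Morse rays when $\rho$ depends only on the asymptotic class. The proof also goes through if $x_0$ is replaced by a bounded set of starting points in the definitions of both $\mc M$ and $\mc M_M$.
\end{rem}

\end{document}
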